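\documentclass{llncs}
\usepackage{amsmath,amssymb,enumitem}
\setlist{leftmargin=*}

\newcommand{\IPL}{\mathrm{IPL}}
\newcommand{\FRJ}{\mathbf{FRJ}(G)}
\newcommand{\GBU}{\mathbf{Gbu}(G)}
\newcommand{\imp}{\supset}
\newcommand{\PV}{\mathcal{V}}
\newcommand{\At}{\mathcal{V}^\bot}
\newcommand{\Sl}{\mathrm{Sl}(G)}
\newcommand{\Sr}{\mathrm{Sr}(G)}
\newcommand{\bG}{\overline{\Gamma}}
\newcommand{\Cl}{\mathcal{C}l}
\newcommand{\Lhs}{\mathrm{Lhs}}
\newcommand{\Int}{\mathrm{I}}
\newcommand{\Supp}{\mathrm{S}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Wg}{\mathrm{Wg}}
\newcommand{\hgt}{\mathrm{h}}
\newcommand{\Der}{\mathcal{D}}
\newcommand{\DB}{\mathtt{D}}
\newcommand{\EB}{\mathtt{E}}
\newcommand{\Rg}{\Rightarrow_g}
\newcommand{\Ig}{\rightarrow_g}
\newcommand{\Xg}{\rightsquigarrow}
\newcommand{\impin}{{\imp_{\in}}}
\newcommand{\impni}{{\imp_{\notin}}}
\newcommand{\Rin}{{{\imp}R_{\in}}}
\newcommand{\Rni}{{{\imp}R_{\notin}}}
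\newcommand{\Limp}{{L{\imp}}}
\newcommand{\BSearch}{\textnormal{\textsc{BSearch}}}
\newcommand{\rl}[3]{\dfrac{#2}{#3}\;{#1}}

\title{A short proof of duality and minimality for forward refutation
in Intuitionistic Propositional Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The calculus $\FRJ$ of Fiorentini and Ferrari refutes a formula $G$ of
Intuitionistic Propositional Logic by forward saturation. They proved
that a non-valid $G$ has a refutation whose associated countermodel has
minimal height, and that for a valid $G$ any saturated database leads
backward search to a sequent derivation without backtracking. We give a
simpler, self-contained proof, in which both assertions follow from one
lemma about a single step of backward search. The separate translation
of countermodels into refutations is no longer needed, and soundness
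takes one induction on formulas.
\end{abstract}

\section{Introduction}

In Maslov's inverse method~\cite{Mas67,DV01} one starts from the axioms
of a calculus and accumulates consequences until the goal appears or
nothing new can be derived. Fiorentini and Ferrari~\cite{FF17,FF18,FF20}
adapted the method to unprovability in Intuitionistic Propositional
Logic ($\IPL$). For a goal $G$ they define a forward refutation calculus
$\FRJ$ and a backward proof calculus $\GBU$. The main result
of~\cite{FF18} has three parts.

\begin{description}
\item[Soundness.] The model $\Mod(\Der)$ extracted from an
$\FRJ$-derivation $\Der$ of $G$ is a countermodel for $G$
(Theorem~\ref{th:sound} below).
\item[Duality.] $G$ is provable in $\GBU$ iff it is not provable in
$\FRJ$. In that case the procedure \BSearch, consulting any saturated
database, builds a $\GBU$-derivation without backtracking. Both calculi
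are therefore complete (Theorems~\ref{th:search} and~\ref{th:dual}).
\item[Minimality.] If $G\notin\IPL$, then $\Der$ can be chosen so that
no countermodel for $G$ has smaller height than $\Mod(\Der)$
(Theorem~\ref{th:min}).
\end{description}

The proof in~\cite{FF18} establishes the completeness of $\FRJ$ twice.
For duality, the rules of $\FRJ$ are matched against those of $\GBU$.
For minimality, they are matched against the worlds of a countermodel,
by a triple induction with eight cases that constructs two families of
derivations and bounds their ranks.

Our main observation is that the first comparison already gives
minimality. A step of \BSearch\ reduces a sequent that the database does
not refute to other such sequents. Suppose that the sequent is false at
a world $\alpha$ and that its left side accounts for all the left
subformulas of $G$ forced at $\alpha$. Then either one of the premises
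is a smaller sequent of the same kind, or the step adds a new assumption
and its premise is false \emph{strictly} above $\alpha$. So the height
of $\alpha$ bounds the number of rounds in which saturation needs the
one rule of $\FRJ$ that passes from a world to another.

In Sect.~\ref{sec:frj} we present $\FRJ$. We read its irregular sequents
as intervals of sets and treat its two join rules and its regular axiom
as one scheme. Soundness then follows by induction on formulas, in place
of an induction on derivations with an inner induction at each join. In
Sect.~\ref{sec:db} we organize saturation in stages. In
Sect.~\ref{sec:gbu} we prove the lemma on one step of \BSearch\ and
deduce duality, and in Sect.~\ref{sec:min} we deduce minimality. The
calculi, the extracted models and \BSearch\ are those of~\cite{FF18},
but no result of that paper is assumed. Sect.~\ref{sec:rel} details what
is borrowed.

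\section{Preliminaries}

Formulas are built from a set $\PV$ of variables and $\bot$ by $\land$,
$\lor$, $\imp$. We put $\At=\PV\cup\{\bot\}$ and $\neg A=A\imp\bot$. Fix
a goal $G$. Its \emph{left} and \emph{right} subformulas form the least
sets $\Sl$ and $\Sr$ such that $G\in\Sr$, each set contains the
components of its conjunctions and disjunctions, and whenever one set
contains $A\imp B$, it contains $B$ and the other contains $A$. By $\bG$
we denote the set of variables and implications in $\Sl$.

A \emph{model} is a finite rooted poset with a monotone valuation,
$\Vdash$ is intuitionistic forcing, and $\IPL$ is the set of formulas
forced in all models~\cite{CZ97}. A \emph{countermodel} for $G$ is a
model whose root does not force $G$. The \emph{height} $\hgt(\alpha)$ of
a world is the largest $n$ for which there is a chain
$\alpha=\alpha_0<\dots<\alpha_n$. The height of a model is that of its
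root. For $G\notin\IPL$, $\hgt(G)$ is the least height of a countermodel
for $G$.

The \emph{closure} $\Cl(\Gamma)$ is the least superset of $\Gamma$ that
contains, together with $X$ and $Y$, the formulas $X\land Y$,
$A\lor X$, $X\lor A$ and $A\imp X$, for arbitrary $A$. Directly from the
definition:
\begin{enumerate}[label=(C\arabic*),ref=(C\arabic*)]
\item\label{C1} $\Gamma\subseteq\Cl(\Delta)$ iff
$\Cl(\Gamma)\subseteq\Cl(\Delta)$;
\item\label{C2} $\Cl(\Gamma)\cap\At=\Gamma\cap\At$.
\end{enumerate}

\section{The calculus $\FRJ$}\label{sec:frj}

The sequents of $\FRJ$ are \emph{regular}, $\Gamma\Rightarrow C$, or
\emph{irregular}, $\Sigma;\Theta\to C$, where
$\Gamma,\Sigma,\Theta\subseteq\bG$ and $C\in\Sr$. The left side
$\Lhs(\sigma)$ of a sequent is $\Gamma$ or $\Sigma\cup\Theta$
respectively; a dot stands for the empty set. The \emph{interval} of an
irregular sequent is
\[
\Int(\Sigma;\Theta\to C)\;=\;
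\{\,\Omega\mid\Sigma\subseteq\Omega\subseteq\Sigma\cup\Theta\,\}.
\]
Irregular sequents $\sigma_j=\Sigma_j;\Theta_j\to A_j$ ($1\le j\le n$)
are \emph{compatible} if $\Sigma_i\subseteq\Sigma_j\cup\Theta_j$ for all
$i,j$. For any family $\sigma_1,\dots,\sigma_n$ we write
$\Sigma^*=\bigcup_j\Sigma_j$ and $\Theta^*=\bigcap_j\Theta_j$, with
$\Theta^*=\bG$ if $n=0$. For a set $\Upsilon$ of formulas and a formula
$C$, let
\[
\Supp(\Upsilon,C)\;=\;\{\,p\in\bG\cap\PV\mid p\ne C\,\}\;\cup\;
\{\,Y\imp Z\in\bG\mid Y\in\Upsilon\,\}.
\]

\begin{figure}[t]\small
\begin{gather*}
\rl{\mathrm{Ax}_\to}{}{\cdot\,;\bG\setminus\{F\}\to F}\quad F\in\At
\\[1.5ex]
\rl{\land}{\Gamma\Rightarrow A_k}{\Gamma\Rightarrow A_1\land A_2}
\qquad
\rl{\land}{\Sigma;\Theta\to A_k}{\Sigma;\Theta\to A_1\land A_2}
\qquad
\rl{\lor}{\sigma_1\qquad\sigma_2}{\Sigma^*;\Theta^*\to A_1\lor A_2}
\\[1.5ex]
\rl{\impin}{\Gamma\Rightarrow B}{\Gamma\Rightarrow A\imp B}
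\quad A\in\Cl(\Gamma)
\qquad
\rl{\impin}{\Sigma;\Theta\to B}
{\Sigma\cup\Lambda;\Theta\setminus\Lambda\to A\imp B}
\quad
\begin{array}{l}\Lambda\subseteq\Theta\\ A\in\Cl(\Sigma\cup\Lambda)\end{array}
\\[1.5ex]
\rl{\impni}{\Gamma\Rightarrow B}{\cdot\,;\Theta\to A\imp B}
\quad
\begin{array}{l}\Theta\subseteq\Cl(\Gamma)\cap\bG\\
A\in\Cl(\Gamma)\setminus\Cl(\Theta)\end{array}
\\[1.5ex]
\rl{\bowtie}{\sigma_1\quad\cdots\quad\sigma_n}
{(\Sigma^*\cup\Theta^*)\cap\Supp(\Upsilon,C)\Rightarrow C}
\quad
\begin{array}{l}
\Upsilon=\{A_1,\dots,A_n\},\ n\ge0\\
\Sigma^*\subseteq\Supp(\Upsilon,C)\\
C\in\At,\text{ or }C=C_1\lor C_2\text{ with }C_1,C_2\in\Upsilon
\end{array}
\end{gather*}
\caption{The calculus $\FRJ$. All right formulas are in $\Sr$,
$k\in\{1,2\}$, and the premises $\sigma_j=\Sigma_j;\Theta_j\to A_j$ of
$\lor$ and $\bowtie$ must be compatible.}\label{fig:frj}
\end{figure}

The rules are in Fig.~\ref{fig:frj}. The \emph{join} scheme $\bowtie$ is
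a common notation for three rules of~\cite{FF18}: it is the regular
axiom $\mathrm{Ax}_\Rightarrow$ if $n=0$, the rule
$\bowtie^{\mathrm{At}}$ if $n\geq1$ and $C\in\At$, and the rule
$\bowtie^\lor$ if $C$ is a disjunction. As in~\cite{FF18}, the rules are
restricted as follows.
\begin{enumerate}[label=(R\arabic*),ref=(R\arabic*)]
\item\label{R1} In the irregular $\impin$, the set $\Lambda$ is minimal
subject to the side conditions.
\item\label{R2} In $\impni$, the set $\Theta$ is maximal subject to the
side conditions.
\item\label{R3} In $\bowtie$, each $A_j$ is the antecedent of an
implication in $\Sl$. If $C$ is a disjunction, $A_j$ may instead be a
component of a disjunction in $\Sr$.
\end{enumerate}
Our proofs work equally well if these restrictions are dropped. An
\emph{inference} is an instance of a rule, axioms included. A
\emph{derivation of $G$} is a derivation tree ending in some
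$\Gamma\Rightarrow G$; if there is one, we write $\vdash_{\FRJ}G$.

The operation behind $\lor$ and $\bowtie$ is intersection of intervals.

\begin{lemma}\label{lem:int}
A set $\Omega\subseteq\bG$ lies in all of
$\Int(\sigma_1),\dots,\Int(\sigma_n)$ iff the $\sigma_j$ are compatible
and $\Sigma^*\subseteq\Omega\subseteq\Sigma^*\cup\Theta^*$.
\end{lemma}
\begin{proof}
If $\Omega$ lies in all the intervals, then
$\Sigma_i\subseteq\Omega\subseteq\Sigma_j\cup\Theta_j$ for all $i,j$,
and each member of $\Omega\setminus\Sigma^*$ is in every $\Theta_j$.
Conversely, compatibility gives
$\Sigma^*\cup\Theta^*\subseteq\Sigma_j\cup\Theta_j$ for every $j$. \qed
\end{proof}

Consequently, if a premise and the conclusion of an inference are both
irregular, the interval of the conclusion is included in that of the
premise. The left side of the conclusion of a join lies in the interval
of each premise.

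\subsection{Countermodels and soundness}

Let $\Der$ be a derivation of a regular sequent. Write
$\sigma\mapsto\sigma'$ if $\Der$ contains an inference with premise
$\sigma$ and conclusion $\sigma'$. The worlds of $\Mod(\Der)$ are the
sequents that are conclusions of joins in $\Der$. We set $w\le v$ iff a
possibly empty $\mapsto$-path leads from $v$ to $w$. We put
$\Gamma_w=\Lhs(w)$, and the variables true at $w$ are those in
$\Gamma_w$.

Along $\mapsto$ the closure of the left side can only shrink, and it
shrinks strictly at $\impni$. A path between distinct worlds starts at a
regular sequent and ends with a join, so it uses $\impni$, the only rule
leading from regular to irregular sequents. Hence:
\begin{enumerate}[label=(W\arabic*),ref=(W\arabic*)]
\item\label{W1} if $w\le v$ and $w\neq v$, then
$\Cl(\Gamma_w)\subsetneq\Cl(\Gamma_v)$.
\end{enumerate}
So $\le$ is a partial order and, by~\ref{C2}, the valuation is monotone.

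Now cut the tree $\Der$ between the premise and the conclusion of every
$\impni$. The lowest sequent of each piece is regular. Going up from it
through $\land$ and $\impin$ we reach the conclusion $w$ of a join, and
above $w$ the piece contains only irregular sequents. Call the piece a
\emph{$w$-block}. The world of the lowest block is the least world, so
$\Mod(\Der)$ is a model. Let $\Delta_w$ be the set of right formulas of
the sequents in all $w$-blocks. The remarks after Lemma~\ref{lem:int}
and the definition of $\Supp(\Upsilon,C)$ give:
\begin{enumerate}[label=(W\arabic*),ref=(W\arabic*),start=2]
\item\label{W2} in a $w$-block, every regular sequent has left side
$\Gamma_w$, and every irregular sequent has $\Gamma_w$ in its interval;
\item\label{W3} if $A\imp B\in\Gamma_w$, then $A\in\Delta_w$.
\end{enumerate}

\begin{lemma}\label{lem:truth}
For every formula $X$ and every world $w$ of $\Mod(\Der)$:
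\begin{enumerate}[label=(\roman*)]
\item $X\in\Cl(\Gamma_w)$ implies $w\Vdash X$;
\item $X\in\Delta_w$ implies $w\nVdash X$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove both claims, for all $w$, by induction on $X$.

(i) For $X\in\At$ use~\ref{C2} and $\bot\notin\Gamma_w$. A conjunction
or disjunction is not in $\Gamma_w$, so it enters the closure through
its components and the induction hypothesis applies. Let $X=A\imp B$ and
$v\ge w$. By~\ref{W1}, $X\in\Cl(\Gamma_v)$, so $B\in\Cl(\Gamma_v)$ or
$X\in\Gamma_v$. In the first case $v\Vdash B$. In the second
$A\in\Delta_v$ by~\ref{W3}, so $v\nVdash A$. Thus $w\Vdash X$.

(ii) Let $X$ be the right formula of a sequent $\sigma$ in a $w$-block,
and consider the rule that yields $\sigma$. If $X\in\At$, it is
$\mathrm{Ax}_\to$ or $\bowtie$; then $X\notin\Lhs(\sigma)$, so
$X\notin\Gamma_w$ by~\ref{W2}. If $X$ is a conjunction, one of its
components is in $\Delta_w$, and if it is a disjunction, both are. In
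these cases $w\nVdash X$. For $X=A\imp B$ it suffices to find $v\ge w$
with $A\in\Cl(\Gamma_v)$ and $B\in\Delta_v$. By~\ref{W2} and the side
conditions, we can take $v=w$ if the rule is $\impin$, and the world of
the block containing the premise if it is $\impni$. \qed
\end{proof}

If $\Der$ is a derivation of $G$, then $G\in\Delta_w$ for the root $w$.
We obtain:

\begin{theorem}[Soundness]\label{th:sound}
For every $\FRJ$-derivation $\Der$ of $G$, $\Mod(\Der)$ is a
countermodel for $G$. \qed
\end{theorem}

\section{Databases and forward search}\label{sec:db}

The sequent $\Gamma\Rightarrow C$ is \emph{subsumed} by
$\Gamma'\Rightarrow C$ if $\Gamma\subseteq\Gamma'$, and
$\Sigma;\Theta\to C$ is subsumed by $\Sigma;\Theta'\to C$ if
$\Theta\subseteq\Theta'$. A \emph{database} is a set of derivable
$\FRJ$-sequents. It is \emph{saturated} if every derivable sequent is
subsumed by one of its members.

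We only need a local property. Let $\EB\subseteq\DB$ be databases. An
inference is \emph{available} if its premises are in $\DB$ and, in case
its rule is $\impni$, its premise is in $\EB$. We say that $\DB$ is
\emph{closed over $\EB$} if the conclusion of every available inference
is subsumed by a member of $\DB$, and \emph{closed} if it is closed over
itself. A saturated database is closed. So is the database left by any
forward search that stops because all conclusions are subsumed.

\emph{Staged search} builds databases
$\emptyset=\DB_{-1}\subseteq\DB_0\subseteq\DB_1\subseteq\cdots$. Stage
$n$ starts with $\DB=\EB=\DB_{n-1}$. As long as some available inference
has a conclusion not subsumed by a member of $\DB$, we insert that
conclusion in $\DB$ and store the inference with it. There are finitely
many sequents, so the stage ends, with a database $\DB_n$ that is closed
over $\DB_{n-1}$. For the same reason $\DB_n=\DB_{n-1}$ for some $n$,
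and this database is closed. Unfolding the stored inferences gives each
inserted sequent its \emph{stored derivation}.

\begin{lemma}\label{lem:stage}
If $\Der$ is the stored derivation of a regular sequent of $\DB_n$, then
$\hgt(\Mod(\Der))\le n$.
\end{lemma}
\begin{proof}
Each sequent of $\Der$ is inserted exactly once, at one of the stages
$0,\dots,n$. Along $\mapsto$ this stage never decreases, and it
increases at $\impni$. Every path between distinct worlds uses $\impni$,
so the worlds of a chain have distinct stages. \qed
\end{proof}

\begin{example}
Let $G=p\lor\neg p$, so that $\bG=\{p\}$. Stage $0$ produces
\[
\cdot\Rightarrow p,\quad p\Rightarrow\bot,\quad p\Rightarrow\neg p,\quad
\cdot\,;\cdot\to p,\quad \cdot\,;p\to\bot,\quad p\,;\cdot\to\neg p .
\]
The irregular sequents for $p$ and $\neg p$ have disjoint intervals and
cannot be joined. At stage $1$, rule $\impni$ turns $p\Rightarrow\bot$
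into $\cdot\,;\cdot\to\neg p$, and a join gives $\cdot\Rightarrow G$.
The extracted model is the two-element chain with $p$ true only at the
top.\hfill$\Diamond$
\end{example}

\section{The calculus $\GBU$ and duality}\label{sec:gbu}

A $\GBU$-sequent $\tau$ is \emph{regular}, $\Psi\Rg C$, or
\emph{irregular}, $\Psi\Ig C$, where $\Lhs(\tau)=\Psi\subseteq\Sl$ and
$C\in\Sr$. The rules are in Fig.~\ref{fig:gbu}. If the two arrows are
identified, they are rules of $\mathbf{G3i}$~\cite{TS00}, up to
weakening and the use of non-atomic axioms. A world \emph{falsifies}
$\tau$ if it forces all of $\Psi$ and does not force $C$.

\begin{figure}[t]\small
\begin{gather*}
\rl{\mathrm{Ax}}{}{A,\Psi\Xg A}\qquad
\rl{L\bot}{}{\bot,\Psi\Rg C}\qquad
\rl{L\land}{A,B,\Psi\Rg C}{A\land B,\Psi\Rg C}
\\[1.5ex]
\rl{L\lor}{A,\Psi\Rg C\qquad B,\Psi\Rg C}{A\lor B,\Psi\Rg C}\qquad
\rl{\Limp}{A\imp B,\Psi\Ig A\qquad B,\Psi\Rg C}{A\imp B,\Psi\Rg C}
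\\[1.5ex]
\rl{R\land}{\Psi\Xg A\qquad\Psi\Xg B}{\Psi\Xg A\land B}\qquad
\rl{R\lor_k}{\Psi\Ig C_k}{\Psi\Xg C_1\lor C_2}
\\[1.5ex]
\rl{\Rin}{\Psi\Xg B}{\Psi\Xg A\imp B}\quad A\in\Cl(\Psi)\qquad
\rl{\Rni}{A,\Psi\Rg B}{\Psi\Xg A\imp B}\quad A\notin\Cl(\Psi)
\end{gather*}
\caption{The calculus $\GBU$. Within a rule, $\Xg$ is uniformly $\Rg$ or
$\Ig$. The principal formula of a left rule is not in
$\Psi$.}\label{fig:gbu}
\end{figure}

The \emph{weight} $\Wg(\tau)$ is the triple $\langle m,t,s\rangle$,
where $m$ is the cardinality of $\Sl\setminus\Cl(\Psi)$, $t$ is $1$ if
$\tau$ is regular and $0$ otherwise, and $s$ is the total number of
symbols in the formulas of $\tau$. Weights are ordered
lexicographically.

\begin{lemma}\label{lem:gbu}
Consider an inference of $\GBU$ with conclusion $\tau$.
\begin{enumerate}[label=(\roman*)]
\item Every premise $\tau'$ satisfies
$\Cl(\Lhs(\tau))\subseteq\Cl(\Lhs(\tau'))$ and $\Wg(\tau')<\Wg(\tau)$.
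\item If $\alpha$ falsifies $\tau$, then some $\beta\ge\alpha$ falsifies
a premise. Unless the rule is $\Rni$, one can take $\beta=\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A formula that disappears from the left side is in the closure of
the formulas replacing it. This gives the inclusion, so $m$ never
increases. It decreases at $\Rni$, the only rule at which $t$ can
increase. At the left premise of $\Limp$, $t$ decreases, and at all
remaining premises $s$ does.

(ii) No world falsifies an axiom. For $\Limp$, $\alpha$ falsifies the
left premise if $\alpha\nVdash A$ and the right one otherwise. For
$\Rin$, $\alpha\nVdash A\imp B$ implies $\alpha\nVdash B$ by
monotonicity. The other cases are the clauses defining $\Vdash$. \qed
\end{proof}

The two calculi are linked by the evaluation relation of~\cite{FF18}. A
sequent $\Gamma\Rightarrow C$ \emph{covers} $\Psi\Rg C$ if
$\Psi\subseteq\Cl(\Gamma)$, and $\sigma=\Sigma;\Theta\to C$
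\emph{covers} $\Omega\Ig C$ if $\Omega\in\Int(\sigma)$. A database
covers $\tau$ if one of its members does. A subsuming sequent covers
whatever the subsumed one covers. Thus, if $\DB$ is closed over $\EB$:
\begin{enumerate}[label=($*$),ref=($*$)]
\item\label{star} $\DB$ covers everything covered by the conclusion of
an available inference.
\end{enumerate}

Call $\tau$ \emph{proper} if it is regular or $\Lhs(\tau)\subseteq\bG$.
On a proper $\tau$, the procedure $\BSearch(\tau,\DB)$ selects an
inference with conclusion $\tau$, which we call a \emph{step}, and calls
itself on the premises. It never reconsiders a step. The selection is as
follows.
\begin{enumerate}[label=(B\arabic*),ref=(B\arabic*)]
\item\label{B1} If possible, take $\mathrm{Ax}$ or $L\bot$.
\item\label{B2} Otherwise, if possible, take any instance of $L\land$,
$L\lor$, $R\land$, $\Rin$ or $\Rni$.
\item\label{B3} Otherwise $\tau=\Omega\Xg C$, where $\Omega\subseteq\bG$,
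$C\notin\Omega$, and $C$ is in $\At$ or is a disjunction. Let $\Upsilon$
consist of the two components of $C$, if $C$ is a disjunction, and of
the antecedents of the implications in $\Omega$, if $\tau$ is regular.
Choose any $Z\in\Upsilon$ such that $\DB$ does not cover $\Omega\Ig Z$,
and take an instance of $R\lor_k$ or $\Limp$ with this sequent as its
first premise.
\end{enumerate}
The premises of a step are again proper. The following lemma is the only
point at which the two sets of rules are compared.

\begin{lemma}[Progress]\label{lem:prog}
Let $\DB$ be closed over $\EB$, and let $\tau$ be a proper sequent not
covered by $\DB$.
\begin{enumerate}[label=(\roman*)]
\item $\BSearch(\tau,\DB)$ can make a step.
\item Whichever step it makes, no premise is covered by $\EB$. Unless
the rule is $\Rni$, no premise is covered by $\DB$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Otherwise we are in case~\ref{B3}, and for each $Z\in\Upsilon$ some
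$\sigma_Z\in\DB$ covers $\Omega\Ig Z$. By Lemma~\ref{lem:int} the
$\sigma_Z$ are compatible and
$\Sigma^*\subseteq\Omega\subseteq\Sigma^*\cup\Theta^*$. If $\tau$ is
irregular, it is covered by $\mathrm{Ax}_\to$ when $C\in\At$, and by the
result of applying $\lor$ to the $\sigma_Z$ when $C$ is a disjunction.
If $\tau$ is regular, then
$\Sigma^*\subseteq\Omega\subseteq\Supp(\Upsilon,C)$ and \ref{R3} holds,
by the choice of $\Upsilon$ and because $C\notin\Omega$. So $\bowtie$
applies to the $\sigma_Z$, and the left side of its conclusion includes
$\Omega$. In each case $\DB$ covers $\tau$ by~\ref{star}, a
contradiction.

(ii) Suppose that a premise is covered by $\sigma\in\DB$, where
$\sigma\in\EB$ if the rule is $\Rni$. This premise is not the one chosen
in~\ref{B3}. In each remaining case we show that $\tau$ is covered by
$\sigma$ or by the conclusion of an available inference from $\sigma$.
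By~\ref{star} this is again a contradiction.
\begin{itemize}
\item \emph{$L\land$, $L\lor$, or the right premise of $\Limp$.} By
Lemma~\ref{lem:gbu}(i) and~\ref{C1}, $\sigma$ itself covers $\tau$.
\item \emph{$R\land$.} Apply $\land$ to $\sigma$.
\item \emph{$\Rin$ or $\Rni$, with $\tau=\Psi\Rg A\imp B$.} In both
cases $\sigma=\Gamma\Rightarrow B$ with
$\Psi\cup\{A\}\subseteq\Cl(\Gamma)$. Apply $\impin$.
\item \emph{$\Rin$, with $\tau=\Omega\Ig A\imp B$.} Here
$\sigma=\Sigma;\Theta\to B$, $\Omega\in\Int(\sigma)$ and
$A\in\Cl(\Omega)$. Apply $\impin$ with a minimal
$\Lambda\subseteq\Omega\setminus\Sigma\subseteq\Theta$ such that
$A\in\Cl(\Sigma\cup\Lambda)$. This obeys~\ref{R1} and keeps $\Omega$ in
the interval.
\item \emph{$\Rni$, with $\tau=\Omega\Ig A\imp B$.} Here
$\sigma=\Gamma\Rightarrow B$ is in $\EB$, we have
$A\in\Cl(\Gamma)\setminus\Cl(\Omega)$, and
$\Omega\subseteq\Cl(\Gamma)\cap\bG$ as $\tau$ is proper. Extend $\Omega$
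to a maximal $\Theta\subseteq\Cl(\Gamma)\cap\bG$ with
$A\notin\Cl(\Theta)$, as~\ref{R2} demands, and apply $\impni$. \qed
\end{itemize}
\end{proof}

\begin{theorem}[Correctness of \BSearch]\label{th:search}
Let $\DB$ be a closed database, for instance a saturated one, and let
$\tau$ be a proper sequent not covered by $\DB$. Then every run of
$\BSearch(\tau,\DB)$ ends with a $\GBU$-derivation of $\tau$.
\end{theorem}
\begin{proof}
By induction on $\Wg(\tau)$. By Lemma~\ref{lem:prog} with $\EB=\DB$ a
step exists, and the premises of any step satisfy the hypotheses of the
theorem. They have smaller weight by Lemma~\ref{lem:gbu}(i). \qed
\end{proof}

We write $\vdash_{\GBU}G$ if $\cdot\Rg G$ is derivable.

\begin{theorem}[Duality and completeness]\label{th:dual}
The following are equivalent:
\[
\textup{(a)}\ \ G\in\IPL;\qquad
\textup{(b)}\ \ \nvdash_{\FRJ}G;\qquad
\textup{(c)}\ \ \vdash_{\GBU}G.
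\]
When they hold, $\BSearch(\cdot\Rg G,\DB)$ yields a derivation for every
closed, and in particular every saturated, database $\DB$.
\end{theorem}
\begin{proof}
Theorem~\ref{th:sound} shows that (a) implies (b). Assume (b), and let
$\DB$ be closed; the set of all derivable sequents is one such database.
No sequent $\Gamma\Rightarrow G$ is in $\DB$, so $\DB$ does not cover
$\cdot\Rg G$. Theorem~\ref{th:search} gives (c) and the last assertion.
Finally, by Lemma~\ref{lem:gbu}(ii) no world falsifies a derivable
$\GBU$-sequent, so (c) implies (a). \qed
\end{proof}

\section{Minimality}\label{sec:min}

We now apply Lemma~\ref{lem:prog} to two consecutive stages of any run
of staged search.

\begin{lemma}\label{lem:min}
If a regular sequent $\Psi\Rg C$ is falsified in some model by a world
$\alpha$ with $\hgt(\alpha)\le n$, then $\DB_n$ covers it.
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=-1$ being vacuous. Let $\Phi$ be
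the set of formulas of $\Sl$ forced at $\alpha$. Call a proper sequent
$\tau$ \emph{bad} if
\[
\alpha\text{ falsifies }\tau,\qquad
\Phi\subseteq\Cl(\Lhs(\tau)),\qquad
\DB_n\text{ does not cover }\tau .
\]
Suppose that $\DB_n$ does not cover $\Psi\Rg C$. Since
$\Psi\subseteq\Phi$, the sequent $\Phi\Rg C$ is bad. Take a bad $\tau$
of least weight, and a step at $\tau$ given by Lemma~\ref{lem:prog} with
$\DB=\DB_n$ and $\EB=\DB_{n-1}$.

If the rule is not $\Rni$, then $\alpha$ falsifies a premise, by
Lemma~\ref{lem:gbu}(ii). By Lemmas~\ref{lem:gbu}(i)
and~\ref{lem:prog}(ii) this premise is bad and has smaller weight, which
is impossible.

So the rule is $\Rni$. Its premise is regular, is falsified by some
$\beta\ge\alpha$, and has on the left a formula
$A\in\Sl\setminus\Cl(\Lhs(\tau))$. Then $A\notin\Phi$, so $\beta$ forces
$A$ and $\alpha$ does not. Hence $\beta>\alpha$ and
$\hgt(\beta)\le n-1$. By the induction hypothesis $\DB_{n-1}$ covers the
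premise, contrary to Lemma~\ref{lem:prog}(ii). \qed
\end{proof}

\begin{theorem}[Minimality]\label{th:min}
If $G\notin\IPL$, there is an $\FRJ$-derivation $\Der$ of $G$ with
$\hgt(\Mod(\Der))=\hgt(G)$. Indeed, staged search first inserts a
sequent $\Gamma\Rightarrow G$ at stage $\hgt(G)$, and its stored
derivation is such a $\Der$.
\end{theorem}
\begin{proof}
The root of a countermodel of height $\hgt(G)$ falsifies $\cdot\Rg G$.
By Lemma~\ref{lem:min}, a first sequent $\Gamma\Rightarrow G$ is
inserted at some stage $n\le\hgt(G)$. For its stored derivation $\Der$,
Theorem~\ref{th:sound} and Lemma~\ref{lem:stage} give
$\hgt(G)\le\hgt(\Mod(\Der))\le n$. \qed
\end{proof}

\section{Related and future work}\label{sec:rel}

The calculus $\FRJ$ and model extraction first appeared in~\cite{FF17}.
Duality and minimality are proved in~\cite{FF18}, whose journal version
is~\cite{FF20}; our comparisons refer to the text of~\cite{FF18}.
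Besides the definitions, we owe to that paper the weight $\Wg$ and the
individual rule applications in Lemma~\ref{lem:prog}, which condenses
four lemmas of its Sect.~5. The use of two kinds of sequents to make
$\mathbf{G3i}$ terminate goes back to Ferrari, Fiorentini and
Fiorino~\cite{FFF13a}. The same authors obtain tree countermodels of
minimal depth by backward search in a different calculus~\cite{FFF13b}.

What we add is the form of Lemma~\ref{lem:prog} with two databases and
its use in Lemma~\ref{lem:min}. This replaces the construction of
\cite[Sect.~6]{FF18}, together with its auxiliary forcing relation, its
closure lemma and its case-by-case rank estimates. Since
Lemma~\ref{lem:prog} looks only one inference ahead, it applies directly
to the output of a failed search. We therefore need not show that the
rules preserve subsumption, or that this output is saturated, as is done
in \cite[Sect.~4]{FF18}. It is remarked in~\cite{FF18} that postponing
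joins gives minimal height; Theorem~\ref{th:min} proves a statement of
this kind with $\impni$ as the postponed rule. The side results
of~\cite{FF18} on compact databases and on bounds in terms of the size
of $G$ are neither used nor reproved here.

Two patterns of argument are standard. Lemma~\ref{lem:truth} is a truth
lemma for a Hintikka collection, as in Fitting~\cite{Fit69}; the blocks
of a derivation supply the collection. Reducing a least counterexample
against a set closed under inferences is familiar from the completeness
proofs for resolution of Bachmair and Ganzinger~\cite{BG01}.

Fiorentini and Ferrari have also given forward calculi for
$\mathbf{S4}$, with models of minimal height~\cite{FF21}, and for
G\"odel--Dummett logics~\cite{FF22}. We leave open whether a progress
lemma shortens the proofs for those calculi as well.

\end{document}
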